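\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{An Elementary Proof of the Gauss-Bonnet Theorem for Noncommutative Two Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the spectral zeta function of the
Laplacian on the noncommutative two torus satisfies $\zeta(0)=-1$ for every
conformal class $\tau$ and every Weyl factor $k$. The meromorphic continuation of
$\zeta$ is proved along the way. The tools are a geometric series, Poisson
summation and Taylor's formula. No pseudodifferential calculus, parametrix or
curved heat kernel expansion is used.
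\end{abstract}

\section{Introduction}

In this paper we give an elementary proof of the Gauss-Bonnet theorem for the
noncommutative two torus $\mathbb{T}_\theta^2$. A point $\tau$ of the upper half
plane and a smooth positive invertible element $k$ determine a Laplacian
$\triangle'$ on $\mathbb{T}_\theta^2$, and the theorem asserts that its spectral
zeta function always satisfies $\zeta(0)=-1$. This is due to Connes and Tretkoff
\cite{contre} for $\tau=i$, and to Fathizadeh and Khalkhali \cite{fatkha} in
general. Both proofs compute $\zeta(0)$ from the symbol of a parametrix and then
find a cancellation between functions of the modular operator.

The simplest earlier proof that we know is that of Connes and Moscovici
\cite[Theorem 2.2]{conmos}. In the manner of Branson and {\O}rsted \cite{braors},
they differentiate along a path of Weyl factors. That step is short, but its input
is the asymptotic expansion of the localized heat traces $\Tr(ae^{-tk\triangle k})$
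along the path, which comes from the pseudodifferential calculus with a parameter.
The approach of L\'evy, Neira Jim\'enez and Paycha \cite{lnp}, through the canonical
trace, also rests on a symbol calculus. So does the general theory of Lee and Ponge
\cite{leepon}, who announce an extension of the theorem to arbitrary metrics.
Sukochev and Zanin \cite{sukzan} obtain the heat expansion without that calculus,
by a recursive expansion of the resolvent about its operator valued principal
symbol, followed by remainder estimates and Poisson summation.

The proof below dispenses with this input. After multiplying $k$ by a constant we
have $k^{-2}=1-v$ with $\|v\|<1$, so the resolvent of $\triangle'$ is a
\emph{convergent} geometric series in the flat resolvent. The effect of $k$ on
$\zeta(0)$ is then governed by the second derivative of one scalar function
$F(\lambda)$. Since the flat resolvent is an average of translations, Taylor's
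formula gives $F(\lambda)=c_0\lambda+c_1+O(\lambda^{-1})$. The second derivative
annihilates the first two terms, and the theorem follows without computing either
coefficient.

The ingredients are familiar. The function $-F$ is the logarithm of a regularized
Fredholm determinant (cf.\ \cite{sim}), and the link between $\zeta(0)$ and the
asymptotics of determinants is classical (cf.\ \cite{vor}). Section
\ref{expansion} uses a discrete form of the Feynman-Kac formula. It uses Poisson
summation for the same purpose as \cite{sukzan}, where that idea is credited to
Connes. Perturbative expansions about a flat metric were carried out to low order
in \cite{dabsit} for noncommutative tori, and in \cite{amo} for drums of variable
density. No result of the works cited here is needed in the proof.

\section{Preliminaries}\label{preliminaries}

Let $\theta$ be a real number and $A_\theta$ the universal $C^*$-algebra on
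unitaries $U,V$ with $VU=e^{2\pi i\theta}UV$. Put $e_m=U^{m_1}V^{m_2}$ for
$m\in\mathbb{Z}^2$. The canonical tracial state $\tau_0$ vanishes on $e_m$ for
$m\ne0$. The $e_m$ form an orthonormal basis of the completion $\mathcal{H}_0$ of
$A_\theta$ for the inner product $\langle a,b\rangle=\tau_0(b^*a)$. The translations
\[ \alpha_x(e_m)=e^{im\cdot x}e_m,\qquad x\in\mathbb{R}^2, \]
are automorphisms of $A_\theta$ and unitaries of $\mathcal{H}_0$. We write
$A_\theta^\infty$ for the algebra of those $a\in A_\theta$ for which
$x\mapsto\alpha_x(a)$ is smooth in norm. It contains the inverses of its invertible
elements, because inversion in a Banach algebra is smooth.

Fix $\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and let $Q(\xi)=|\xi_1+\tau\xi_2|^2$, a
positive definite quadratic form on $\mathbb{R}^2$. The operator $\partial$ and the
flat Laplacian $\triangle=\partial^*\partial$ are the closed diagonal operators
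\[ \partial e_m=(m_1+\tau m_2)e_m,\qquad \triangle e_m=Q(m)e_m. \]
The space of $(1,0)$-forms, which is the closed span of the elements
$a\,\partial b$, is all of $\mathcal{H}_0$ since $\partial U=U$.

A Weyl factor is a positive invertible element $k\in A_\theta^\infty$. It defines
the functional $\varphi(a)=\tau_0(ak^{-2})$ and the inner product
$\langle a,b\rangle_\varphi=\varphi(b^*a)$. The resulting Hilbert space
$\mathcal{H}_\varphi$ is $\mathcal{H}_0$ with an equivalent norm, so an operator has
the same trace in both. The Laplacian of $(\mathbb{T}_\theta^2,\tau,k)$ is the
positive selfadjoint operator $\triangle'=\partial_\varphi^*\partial_\varphi$, where
$\partial_\varphi$ denotes $\partial$ as an operator from $\mathcal{H}_\varphi$ to
$\mathcal{H}_0$. Its zeta function is
\[ \zeta(s)=\sum_j\mu_j^{-s}, \]
where the $\mu_j$ are its non-zero eigenvalues, counted with multiplicity.

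Replacing $k$ by $ck$, with $c>0$ a constant, multiplies $\zeta(s)$ by $c^{-2s}$.
We may therefore assume that $k\geq1$. Put
\[ v=1-k^{-2}\in A_\theta^\infty,\qquad M(a)=av, \]
and fix $q$ with $\|v\|<q<1$. Then $0\le M\le q$ as an operator on $\mathcal{H}_0$.

\begin{lemma}\label{laplacian}
We have $\triangle'=(1-M)^{-1}\triangle$. This operator has discrete spectrum and
kernel $\mathbb{C}1$, and the series $\zeta(s)$ converges absolutely for $\re s>1$.
\end{lemma}

\begin{proof}
Since $\langle a,b\rangle_\varphi=\langle a,(1-M)b\rangle$, we have
$\partial_\varphi^*=(1-M)^{-1}\partial^*$. This gives the formula and the kernel.
The operators $\triangle'$ and $\triangle$ have the same quadratic form
$\langle\partial a,\partial a\rangle$, and
$\langle a,a\rangle_\varphi\le\langle a,a\rangle$. By the min-max principle the
spectrum of $\triangle'$ is discrete, and its $j$-th eigenvalue is at least that of
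$\triangle$.
\end{proof}

\begin{remark}
The anti-unitary map $a\mapsto k^{-1}a^*$ from $\mathcal{H}_\varphi$ to
$\mathcal{H}_0$ sends $\triangle'a=(\triangle a)k^2$ to $k\triangle(a^*)$. Thus
$\zeta$ is also the zeta function of $k\triangle k$, with $k$ acting on the left.
\end{remark}

For $k=1$ we get the Epstein zeta function $Z(s)=\sum_{m\neq0}Q(m)^{-s}$. To recall
its continuation, consider the Gaussian
\begin{equation}\label{gaussian}
p_t(x)=\frac{e^{-r(x)^2/4t}}{4\pi\tau_2t},\qquad r(x)=\frac{|\tau x_1-x_2|}{\tau_2},
\qquad \int_{\mathbb{R}^2} p_t(x)e^{i\xi\cdot x}\,dx=e^{-tQ(\xi)}.
\end{equation}
Poisson summation gives $\sum_me^{-tQ(m)}=\frac{\pi}{\tau_2t}+O(e^{-c/t})$ as
$t\to0^+$, for some $c>0$. Taking the Mellin transform, we see that
$\Gamma(s)Z(s)-\frac{\pi}{\tau_2(s-1)}+\frac1s$ is entire. So $Z$ is holomorphic on
$\mathbb{C}$ except for a simple pole at $s=1$, and
\begin{equation}\label{flat}
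Z(0)=-1.
\end{equation}

\section{The Resolvent and $\zeta(s)$}\label{resolvent}

In this section we compare $\zeta$ with $Z$. For $\re\lambda>0$ let
\[ R=\lambda(\triangle+\lambda)^{-1},\qquad
F(\lambda)=\sum_{n\geq2}\frac1n\Tr\big((MR)^n\big). \]
The operators $R$ and $1-R$ are contractions, and $R$ is a holomorphic function of
$\lambda$ for the Hilbert-Schmidt norm. For $n\ge2$ the trace norms of $(MR)^n$ and
$(RM)^n$ are at most $q^n\|R\|_{HS}^2$. Hence the sums over $n\ge2$ in this section
converge locally uniformly in trace norm and can be differentiated term by term.
From $\lambda\,dR/d\lambda=(1-R)R$ and the cyclicity of the trace we get
\begin{equation}\label{Fprime}
F'(\lambda)=\lambda^{-1}\sum_{n\geq2}\Tr\big((RM)^n(1-R)\big).
\end{equation}
For real $\lambda\geq1$ we have
$\|R\|_{HS}^2=\sum_m(1+Q(m)/\lambda)^{-2}=O(\lambda)$, so $F'$ is bounded on
$[1,\infty)$.

\begin{lemma}\label{mellin}
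The function $F''$ is bounded on $(0,\infty)$, and for $1<\re s<2$,
\begin{equation}\label{zetaformula}
\zeta(s)=\big(1-s\tau_0(v)\big)Z(s)+\frac{1}{\Gamma(s)\Gamma(2-s)}
\int_0^\infty\lambda^{1-s}F''(\lambda)\,d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{laplacian},
$\triangle'+\lambda=(1-M)^{-1}(\triangle+\lambda)(1-RM)$. Therefore
\[ \lambda(\triangle'+\lambda)^{-1}=\sum_{n\geq0}(RM)^nR(1-M)
=R-\sum_{n\geq1}(RM)^n(1-R), \]
which we rewrite as
\[ (\triangle+\lambda)^{-1}-(\triangle'+\lambda)^{-1}-\lambda^{-1}RM(1-R)
=\lambda^{-1}\sum_{n\geq2}(RM)^n(1-R). \]
Differentiate in $\lambda$ and then take the trace. By \eqref{Fprime}, the right
side gives $F''(\lambda)$. On the left, the first two terms have trace class
derivatives, hence so does the third. The contributions of the two kernels cancel,
and the diagonal entry of $\lambda^{-1}RM(1-R)$ at $e_m$ is
$\tau_0(v)Q(m)(Q(m)+\lambda)^{-2}$. We obtain
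\begin{equation}\label{Fsecond}
F''(\lambda)=\sum_j\frac1{(\mu_j+\lambda)^2}-\sum_{m\neq0}\frac1{(Q(m)+\lambda)^2}
+\tau_0(v)\sum_{m\neq0}\frac{2Q(m)}{(Q(m)+\lambda)^3},
\end{equation}
which is bounded on $(0,\infty)$. For $\mu>0$ and $1<\re s<2$, Euler's beta
integral gives
\[ \int_0^\infty\frac{\lambda^{1-s}\,d\lambda}{(\mu+\lambda)^2}
=\Gamma(s)\Gamma(2-s)\mu^{-s},\qquad
\int_0^\infty\frac{2\mu\lambda^{1-s}\,d\lambda}{(\mu+\lambda)^3}
=s\,\Gamma(s)\Gamma(2-s)\mu^{-s}. \]
Integrating \eqref{Fsecond} term by term against $\lambda^{1-s}$ proves
\eqref{zetaformula}. The same formulas, with $\re s$ in place of $s$, show that the
sums and integrals converge absolutely.
\end{proof}

\section{The Expansion of $F(\lambda)$}\label{expansion}

To continue the integral in \eqref{zetaformula} we need the form of $F(\lambda)$
for large $\lambda$. This is the only place where the smoothness of $k$ is used.

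\begin{proposition}\label{asymptotics}
There are constants $c_0,c_1,\dots$ such that, for every $N\geq0$,
\[ F(\lambda)=\sum_{j=0}^Nc_j\lambda^{1-j}+O(\lambda^{-N}),\qquad\lambda\to+\infty. \]
\end{proposition}

The proof takes three steps. Throughout, $\lambda=\ve^{-2}$.

\subsection{The flat resolvent as an average of translations.}

Let
\[ g(x)=\int_0^\infty e^{-t}p_t(x)\,dt=\frac{K_0(r(x))}{2\pi\tau_2}, \]
where $K_0$ is the modified Bessel function. Thus $g$ is an even probability
density on $\mathbb{R}^2$, with a logarithmic singularity at $0$ and exponential
decay at infinity. By \eqref{gaussian} its Fourier transform is $(1+Q)^{-1}$.
Testing on each $e_m$ shows that
\[ R=\int g(x)\,\alpha_{\ve x}\,dx \]
as a strong integral. We insert this formula for each of the $n$ factors $R$ in
$(MR)^n$ and use that translations are automorphisms. For
$y_1,\dots,y_n\in\mathbb{R}^2$ and $y_0=0$,
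\[ M\alpha_{\ve(y_1-y_0)}\cdots M\alpha_{\ve(y_n-y_{n-1})}e_m
=e^{i\ve m\cdot y_n}\,e_m\,\alpha_{\ve y_{n-1}}(v)\cdots\alpha_{\ve y_0}(v). \]
Hence, for $n\geq2$,
\begin{equation}\label{diagonal}
\langle(MR)^ne_m,e_m\rangle=\int\Phi_n(\ve,y)\,e^{i\ve m\cdot y}\,dy,
\end{equation}
where
\begin{equation}\label{kernel}
\Phi_n(\ve,y_n)=\int\tau_0\big(\alpha_{\ve y_{n-1}}(v)\cdots\alpha_{\ve y_0}(v)\big)
\prod_{j=1}^ng(y_j-y_{j-1})\;dy_1\cdots dy_{n-1}.
\end{equation}
The point of \eqref{kernel} is that $\ve$ occurs only in translates of the smooth
element $v$, so that it makes sense for all real $\ve$, including $\ve=0$. The
function $\Phi_n(\ve,\cdot)$ is continuous, since it is the convolution of
$g\in L^2$ with a function dominated by the convolution power $g^{*(n-1)}\in L^2$.

\subsection{Summing over $n$.}

We show that $\Phi=\sum_{n\geq2}\Phi_n/n$ is smooth in $\ve$, and continuous and
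exponentially decreasing in $y$.

For small $\eta>0$ the function $G(x)=e^{2\eta|x|}g(x)$ lies in $L^1\cap L^2$, and
$\|G\|_{L^1}\to1$ as $\eta\to0$. Fix such an $\eta$ with $\rho:=q\|G\|_{L^1}<1$.
Below, $C$ denotes constants that may depend on an integer $N\geq0$, but not on
$n$, $\ve$ or the $y_j$.

Since $v$ is smooth and $\|v\|<q$, we have
$\|\partial_\ve^{\,l}\alpha_{\ve y}(v)\|\leq q(C|y|)^l$ for $0\le l\leq N$. Each
$|y_j|$ is at most the length $L=\sum_{j=1}^n|y_j-y_{j-1}|$. The Leibniz rule and
the bound $L^N\le Ce^{\eta L}$ now give
\[ \big|\partial_\ve^N\tau_0\big(\alpha_{\ve y_{n-1}}(v)\cdots\alpha_{\ve y_0}(v)\big)\big|
\leq Cq^n(nL)^N\leq Cn^Nq^n\,e^{2\eta L}\,e^{-\eta|y_n|}. \]
In \eqref{kernel}, the factor $e^{2\eta L}$ turns each $g$ into $G$. Moreover
$G^{*n}(y)\leq\|G\|_{L^2}^2\|G\|_{L^1}^{n-2}$ for all $y$, by the Cauchy-Schwarz and
Young inequalities. We may therefore differentiate under the integral sign, and
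\begin{equation}\label{bound}
|\partial_\ve^N\Phi_n(\ve,y)|\leq Cn^Nq^n\,G^{*n}(y)\,e^{-\eta|y|}
\leq Cn^N\rho^n\,e^{-\eta|y|}.
\end{equation}
These bounds are summable in $n$, which proves our assertions about $\Phi$.

\subsection{Summing over the lattice.}

Let $0<\ve\le1$. By \eqref{diagonal}, the Fourier coefficients of the continuous
periodic function
\[ x\longmapsto\frac{4\pi^2}{\ve^2}\sum_{\gamma\in2\pi\mathbb{Z}^2}
\Phi\Big(\ve,\frac{x+\gamma}{\ve}\Big) \]
are the diagonal entries of the trace class operator $\sum_{n\geq2}(MR)^n/n$. They
are absolutely summable, so their sum is the value of the function at $x=0$.
Estimating the terms with $\gamma\neq0$ by \eqref{bound}, we find
\[ F(\ve^{-2})=\frac{4\pi^2}{\ve^2}\sum_{\gamma\in2\pi\mathbb{Z}^2}\Phi(\ve,\gamma/\ve)
=\frac{4\pi^2}{\ve^2}\,\Phi(\ve,0)+O(e^{-\eta/\ve}). \]
The smooth function $\ve\mapsto\Phi(\ve,0)$ is even, as the substitution
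$y_j\mapsto-y_j$ in \eqref{kernel} shows. Taylor's formula at $\ve=0$ proves
Proposition \ref{asymptotics}. \qed

\section{Independence of $\zeta(0)$ from the Metric}

The Gauss-Bonnet theorem now follows by integrating by parts in
\eqref{zetaformula}.

\begin{theorem}
Let $\theta$ be a real number, $\tau$ a point of the upper half plane, and
$k\in A_\theta^\infty$ positive and invertible. The zeta function of
$\triangle'\sim k\triangle k$ extends holomorphically to
$\mathbb{C}\setminus\{1\}$, with a simple pole at $s=1$, and
\[ \zeta(0)+1=0. \]
In particular, $\zeta(0)$ depends on neither $\tau$ nor $k$.
\end{theorem}

\begin{proof}
As in Section \ref{preliminaries}, we may assume $k\geq1$. By Lemma \ref{mellin},
for $1<\re s<2$,
\begin{equation}\label{final}
\zeta(s)=\big(1-s\tau_0(v)\big)Z(s)+\frac{I(s)}{\Gamma(s)\Gamma(2-s)},
\qquad I(s)=\int_0^\infty\lambda^{1-s}F''(\lambda)\,d\lambda.
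\end{equation}
Since $F''$ is bounded, the integral over $(0,1]$ is holomorphic for $\re s<2$. On
$[1,\infty)$ put $E(\lambda)=F(\lambda)-c_0\lambda-c_1$. Then $E''=F''$, the
derivative $E'$ is bounded, and $E(\lambda)=O(\lambda^{-1})$. For $1<\re s<2$, two
integrations by parts give
\[ \int_1^\infty\lambda^{1-s}F''(\lambda)\,d\lambda
=-E'(1)+(1-s)E(1)+s(s-1)\int_1^\infty\lambda^{-s-1}E(\lambda)\,d\lambda. \]
By Proposition \ref{asymptotics}, for each $N\geq1$ the last integral equals
$\sum_{j=2}^Nc_j/(s+j-1)$ plus a function holomorphic for $\re s>-N$. Thus $I$
extends meromorphically to $\re s<2$, with at most simple poles at $-1,-2,\dots$
and no other poles. In particular it is regular at $0$.

The entire function $1/(\Gamma(s)\Gamma(2-s))$ vanishes at $0,-1,-2,\dots$. So the
second term in the formula \eqref{final} for $\zeta(s)$ is holomorphic for
$\re s<2$ and vanishes at $s=0$. The first term has only a simple pole at $s=1$,
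where $1-\tau_0(v)>0$. This proves the continuation, and by \eqref{flat},
\[ \zeta(0)=Z(0)=-1. \qedhere \]
\end{proof}

\begin{remark}
The form $Q$, and hence $\triangle'$, is unchanged when $\tau$ is replaced by
$\overline{\tau}$. The theorem therefore holds for all
$\tau\in\mathbb{C}\setminus\mathbb{R}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{amo} P. Amore, \emph{A perturbative approach to the spectral zeta
functions of strings, drums and quantum billiards}, arXiv:1205.2065.

\bibitem{braors} T. Branson and B. {\O}rsted, \emph{Conformal indices of Riemannian
manifolds}, Compositio Math. 60 (1986), 261--293.

\bibitem{conmos} A. Connes and H. Moscovici, \emph{Modular curvature for
noncommutative two-tori}, J. Amer. Math. Soc. 27 (2014), 639--684, arXiv:1110.3500.

\bibitem{contre} A. Connes and P. Tretkoff, \emph{The Gauss-Bonnet theorem for the
noncommutative two torus}, in Noncommutative Geometry, Arithmetic, and Related
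Topics, Johns Hopkins Univ. Press, 2011, 141--158, arXiv:0910.0188.

\bibitem{dabsit} L. Dabrowski and A. Sitarz, \emph{Curved noncommutative torus and
Gauss-Bonnet}, arXiv:1204.0420.

\bibitem{fatkha} F. Fathizadeh and M. Khalkhali, \emph{The Gauss-Bonnet theorem for
noncommutative two tori with a general conformal structure}, J. Noncommut. Geom. 6
(2012), 457--480, arXiv:1005.4947.

\bibitem{leepon} G. Lee and R. Ponge, \emph{Spectral geometry on noncommutative
tori, I. Canonical trace, zeta functions, and determinants}, arXiv:2612.36693.

\bibitem{lnp} C. L\'evy, C. Neira Jim\'enez and S. Paycha, \emph{The canonical
trace and the noncommutative residue on the noncommutative torus}, arXiv:1303.0241.

\bibitem{sim} B. Simon, \emph{Trace Ideals and Their Applications}, second edition,
Amer. Math. Soc., 2005.

\bibitem{sukzan} F. Sukochev and D. Zanin, \emph{Local invariants of
non-commutative tori}, arXiv:1910.00758.

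\bibitem{vor} A. Voros, \emph{Spectral functions, special functions and the Selberg
zeta function}, Comm. Math. Phys. 110 (1987), 439--465.

\end{thebibliography}

\end{document}
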